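\documentclass[]{article}
\usepackage[]{amsmath, amsthm, amsfonts, amssymb}

\newcommand {\C} {{\mathbb C}}
\newcommand {\Z} {{\mathbb Z}}
\newcommand {\F} {{\mathbb F}}
\newcommand {\E} {{\mathcal E}}
\newcommand {\V} {{\mathcal V}}
\newcommand {\U} {{\mathcal U}}
\newcommand {\OO} {{\mathcal O}}
\newcommand {\PP} {{\mathcal P}}
\newcommand {\LL} {{\mathcal L}}
\newcommand {\HH} {{\mathcal H}}
\newcommand {\Fr} {{\rm Fr}}
\newcommand {\Sym} {{\rm Sym}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}

\title{Solvable quotients of fundamental groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The purpose of this paper is to show that a basic principle about
fundamental groups of complex varieties, namely that solvability forces
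nilpotence, breaks down for solvable quotients in characteristic $p$.

The principle goes back to Arapura and Nori \cite{AN}. They proved that
polycyclic quasi-K\"ahler groups are virtually nilpotent. They also proved
that if $\pi$ is the fundamental group of a normal complex variety, and
its quotient $\pi/D^n\pi$ by a term of the derived series has finite rank,
then this quotient is virtually an extension of a nilpotent group by a
torsion group. After work of Campana \cite{Ca} and Brudnyi \cite{Br},
Delzant \cite{De} removed both the rank hypothesis and the torsion: a
solvable quotient of the fundamental group of a compact K\"ahler manifold
is virtually nilpotent, unless a finite cover fibres over a hyperbolic
curve. Rogov \cite{Ro} extended this to smooth quasi-projective varieties.
The cover in Delzant's proof can be taken to be solvable. Thus if the
maximal prosolvable quotient of the fundamental group of a smooth complex
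projective variety is solvable, then it is virtually nilpotent.

The last statement makes sense over any algebraically closed field. Since
the argument of Arapura and Nori for varieties rests on the eigenvalues of
Frobenius, one might expect it to hold in general. We show that it is
false in every positive characteristic. Our main theorem
(\ref{thm:main}) gives, for each prime $p$, a smooth projective surface
over $\bar\F_p$ whose \'etale fundamental group $\pi$ satisfies
$$D^2\pi=D^3\pi=\cdots,\qquad
\pi/D^2\pi\cong M\rtimes \prod_{\ell\ne p}\Z_\ell^4,$$
where $M$ is an infinite product of copies of $\Z/p$. This metabelian
group is not virtually nilpotent, and no solvable cover of the surface
maps onto a curve of genus at least two. So the torsion group allowed for
by Arapura and Nori can be infinite in characteristic $p$, with no
fibration to account for it.

Some of the restrictions on K\"ahler groups are known to persist for prime
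to $p$ fundamental groups \cite{Ar}, and the full fundamental group of a
smooth projective variety is finitely presented \cite{ESS1}. On the other
hand, Esnault, Srinivas and Stix \cite{ESS2} have found fundamental groups
which obstruct lifting to characteristic zero. The work closest to ours
concerns generic vanishing. For coherent cohomology this fails in
characteristic $p$ \cite{HK,Fi}. The positive results of Pink and Roessler
\cite{PR}, Hacon and Patakfalvi \cite{HP} and Baudin \cite{Ba} all make an
exception for supersingular abelian varieties, where a subvariety can be
stable under multiplication by $p$ without being a coset. That exception
suggested our construction.

The first section concerns the Picard bundles on a supersingular abelian
surface $A$ attached to a curve $Z$ in the dual surface. Because $pZ=Z$,
they carry Frobenius operators, which are variants of those studied by
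Raynaud \cite{Ra}. In the second section such an operator is used to write
down an Artin--Schreier equation, and we compute the first cohomology of
the resulting branched cover of $A$. The third section contains the main
theorem. The idea is that allowing poles along larger and larger divisors
of $Z$ produces a tower of covers which are unramified over the first one.
Each of them is again defined by an ample Picard bundle. This lets us show
that the limit of the tower has no abelian covers at all, using Artin
vanishing away from $p$ and the Fourier--Mukai transform at $p$. The
appendix shows that the first cover can be chosen smooth.

Our result determines the maximal prosolvable quotient of $\pi$, and not
$\pi$ itself. We have not been able to decide whether the perfect group
$D^2\pi$ is trivial. So it remains open whether a smooth projective
variety in characteristic $p$ can have a solvable fundamental group which
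is not virtually nilpotent.

\section{Preliminaries on Picard bundles}

General references for this section are \cite{Mum} and \cite{Muk}. Fix a
prime $p$, and put $q=p^2$ and $k=\bar\F_p$. All schemes are over $k$. We
write $\Fr$ for the absolute Frobenius, and $F=\Fr^2$. A variety defined
over $\F_q$ also has a $k$-linear $q$-Frobenius endomorphism $\phi$, and
$F^*\V=\phi^*\V$ for every vector bundle $\V$ defined over $\F_q$.

There is an elliptic curve $E$ over $\F_q$ on which $\phi$ is
multiplication by $p$ \cite[4.1]{W}. Let $A=E\times E$, let $\hat A$ be its
dual, and let $P$ be the Poincar\'e bundle on $A\times\hat A$. Then
$\phi=p$ on both $A$ and $\hat A$, and all their $k$-points have finite
order prime to $p$. By the Serre--Lang theorem \cite[\S18]{Mum},
$$T:=\pi_1(A)\cong\prod_{\ell\neq p}\Z_\ell^4 .$$
Pullback under multiplication by $m$ is denoted by $m^*$.

\begin{lemma}\label{lemma:curve}
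There is a smooth connected curve $Z\subset \hat A$, defined over $\F_q$,
such that

(a) $H^1(\hat A,\OO)\to H^1(Z,\OO)$ is injective, and

(b) $Z\ne c-Z$ for all $c\in\hat A(k)$.
\end{lemma}

\begin{proof}
Let $H$ be a symmetric very ample line bundle defined over $\F_q$. By
Poonen's Bertini theorem \cite{Po}, the proportion of $\F_q$-rational
sections of $H^n$ with smooth zero divisor has a positive limit as
$n\to\infty$. These divisors are connected and satisfy (a), since
$H^1(H^{-n})=0$.

Suppose that the divisor of a section is stable under $x\mapsto c-x$. Then
translation by $c$ preserves $H^n$, which leaves $O(n^4)$ possibilities
for $c$. For each of these, the section lies in one of the at most two
eigenspaces of a lift of the involution to $H^n$. Since $H^n$ separates
any $n+1$ points, evaluation along $\lfloor n/2\rfloor$ free orbits shows
that each eigenspace has codimension at least $\lfloor n/2\rfloor$. So the
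proportion of sections violating (b) is $O(n^4q^{-n/2})$, which tends to
zero.
\end{proof}

Fix such a curve, and let $\gamma$ be its genus. Note that
$pZ=\phi(Z)=Z$, and that $A\to {\rm Pic}^0(Z)$ is finite by (a).

\begin{defn}
Let $C$ be a smooth connected projective curve, $\iota:C\to\hat A$ a
nonconstant map, and $N$ a line bundle of negative degree on $C$. The
associated Picard bundle on $A$ is
$$\E(\iota,N)=R^1pr_{A*}\big((1\times\iota)^*P\otimes N\big).$$
\end{defn}

This is a vector bundle whose formation commutes with base change. By
duality,
$$\E(\iota,N)^\vee=Rpr_{A*}\big((1\times\iota)^*P^{-1}\otimes K_C\otimes
N^{-1}\big).$$
There are isomorphisms, functorial in $N$,
\begin{equation}\label{eq:pull}
m^*\E(\iota,N)\cong\E(m\iota,N),\qquad
\Fr^*\E(\iota,N)\cong\E(V\iota^{(p)},N^{(p)}).
\end{equation}
Here $V:\hat A^{(p)}\to\hat A$ is dual to the relative Frobenius of $A$,
so the image of $V\iota^{(p)}$ is $p\,\iota(C)$.

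Fix a line bundle $N$ on $Z$, defined over $\F_q$, of degree $-d$ with
$d\ge4\gamma$. The letter $\Delta$ will always denote an effective divisor
on $Z$ defined over $\F_q$. Let $\E_\Delta$ be the Picard bundle of the
inclusion $Z\subset\hat A$ and of $N(-\Delta)$.

The next lemma and its proof are due to Fulton and Lazarsfeld \cite{FL}.

\begin{lemma}\label{lemma:ample} The bundle $\E_\Delta$ is ample. Hence so
is $m^*\E_\Delta$ for all $m\ge 1$.
\end{lemma}

\begin{proof}
A line in a fibre of $\E_\Delta^\vee$ determines an effective divisor on
$Z$ of some fixed degree $e$. This gives a finite map from the bundle of
lines in $\E_\Delta^\vee$ to $\Sym^eZ$. Evaluation at a point $z$ shows
that the pullback of the ample divisor $z+\Sym^{e-1}Z$ differs from
$\OO(1)$ by a numerically trivial line bundle.
\end{proof}

\begin{lemma}\label{lemma:mukai}
Let $m\ge1$, and put $\V_\Delta=m^*\E_\Delta^\vee$.

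(A) If $a+b\ge2$, then
$H^1(A,\V_\Delta^{\otimes a}\otimes \Fr^*\V_\Delta^{\otimes b})=0$.

(B) There exists $\Delta'\ge\Delta$ such that the maps
$$H^1(\V_\Delta)\to H^1(\V_{\Delta'}),\qquad
H^1(\Fr^*\V_\Delta)\to H^1(\Fr^*\V_{\Delta'})$$
are zero.
\end{lemma}

\begin{proof}
Let $t=a+b\geq 1$. By (\ref{eq:pull}), the bundle
$\V_\Delta^{\otimes a}\otimes \Fr^*\V_\Delta^{\otimes b}$ is a tensor
product of $t$ bundles $\E(\iota_j,N_j)^\vee$, where each
$\iota_j:C_j\to\hat A$ has image $mZ$. Put
$$C=\prod C_j,\qquad \sigma=\sum\iota_j:C\to\hat A,\qquad
{\mathcal N}=\boxtimes\, (K_{C_j}\otimes N_j^{-1}).$$
We have $Rpr_{\hat A*}P^{-1}=k(0)[-2]$ by \cite[\S13]{Mum}. So the
K\"unneth formula and base change identify the cohomology of the tensor
product with
$$R\Gamma\big(C,\ {\mathcal N}\otimes L\sigma^*k(0)[-2]\big).$$
Near $\sigma^{-1}(0)$, the complex $L\sigma^*k(0)[-2]$ is the Koszul
complex, in degrees $0,1,2$, of two equations for $\sigma^{-1}(0)$.
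Elsewhere it is acyclic. Let $\HH^i$ be its cohomology sheaves. Then
$\HH^0=0$, so the first cohomology group is
$H^0(C,{\mathcal N}\otimes\HH^1)$.

If $t=1$, then $\HH^1$ has finite length and does not depend on $\Delta$.
The maps in (B) are given by multiplication by the equation of
$\Delta'-\Delta$, or of its Frobenius twist. This proves (B).

If $t\ge2$, we claim that $\sigma^{-1}(0)$ contains no divisor, so that
$\HH^1=0$. Otherwise, since $C$ and $Z^t$ are both finite over $(mZ)^t$,
there would be an irreducible divisor $W\subset Z^t$ on which
$m(z_1+\cdots+z_t)$ is constant. Then $z_1+\cdots+z_t$ is constant on $W$,
so $W$ is not of the form $Z\times Z\times W'$. It therefore dominates the
last $t-2$ factors. A general fibre contains a curve in $Z\times Z$ on
which $z_1+z_2$ is constant, and this contradicts lemma
\ref{lemma:curve}(b).
\end{proof}

We now use the equality $\phi=p$. Let $\PP=P|_{A\times Z}$. Both
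$(\phi\times1)^*\PP$ and $(1\times\phi)^*\PP$ are isomorphic to $\PP^p$.
We fix an isomorphism between them, and denote either by $\PP'$. Then
$$F^*\E_\Delta=\phi^*\E_\Delta=R^1pr_{A*}(\PP'\otimes N(-\Delta)).$$
A section $h\in H^0(Z,N^{1-q})$ gives a map
$\phi^*(N(-\Delta))=N^q(-q\Delta)\to N(-\Delta)$. Pulling back cohomology
classes by $1\times\phi$, and then multiplying by $h$, we obtain an
$\OO_A$-linear map
$$\tau_h:\E_\Delta\to F^*\E_\Delta .$$
For $\Delta\le\Delta'$, the natural map $\E_{\Delta'}\to\E_\Delta$ is
surjective and commutes with $\tau_h$. Let $\U_\Delta$ be the kernel of
$\E_\Delta\to\E_0$. The maps $\U_{\Delta'}\to\U_\Delta$ are also
surjective.

\begin{lemma}\label{lemma:kernel}
(A) If $m$ is sufficiently divisible, the kernel of
$m^*\E_{\Delta'}\to m^*\E_\Delta$ is a trivial bundle.

(B) If $\Delta$ is reduced and disjoint from the zeros of $h$, then
$\tau_h:\U_\Delta\to F^*\U_\Delta$ is an isomorphism.
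\end{lemma}

\begin{proof}
The kernel of $\E_{\Delta'}\to\E_\Delta$ is the direct image of the
restriction of $\PP\otimes N(-\Delta)$ to $A\times(\Delta'-\Delta)$. The
finite subscheme $\Delta'\subset\hat A$ is killed by some $m$, because its
points are torsion and a power of $p=\phi$ kills any given infinitesimal
neighbourhood of $0$. Since $(m\times1)^*P\cong(1\times m)^*P$, this gives
(A). Part (B) holds because $\phi$ permutes the points of $\Delta$, and
$h$ is invertible there.
\end{proof}

\section{Artin--Schreier covers}

In this section $\E$ is any vector bundle of rank $r$ on $A$, and
$\V=\E^\vee$.

\begin{defn}
Given a linear map $\tau:\E\to F^*\E$ and a section $s$ of $F^*\E$, let
$Y(\E,\tau,s)$ be the closed subscheme of the total space of $\E$ defined
by $F^*x-\tau x=s$.
\end{defn}

In a local frame the equations are
\begin{equation}\label{eq:AS}
x_i^q-\sum_j\tau_{ij}x_j=s_i\qquad (1\le i\le r).
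\end{equation}
Thus the projection $\nu:Y=Y(\E,\tau,s)\to A$ is finite and flat, and the
monomials with exponents less than $q$ form a local basis of $\nu_*\OO_Y$.
The construction commutes with base change, and is functorial for maps of
bundles compatible with $\tau$ and $s$.

\begin{lemma}\label{lemma:nosections}
Suppose that $\E$ is ample, and that $a+b>0$. Let $\rho$ be a subquotient
of the representation of $GL_r$ which defines
$\V^{\otimes a}\otimes\Fr^*\V^{\otimes b}$. Then the associated bundle
$\rho(\V)$ has no nonzero sections.
\end{lemma}

\begin{proof}
It is enough to prove this on every smooth curve in $A$, and we may pull
back by a power of Frobenius. An ample bundle on a smooth projective curve
is $p$-ample \cite[7.3]{H}, so we may assume that $\E(-x)$ is globally
generated for some point $x$. A globally generated bundle of rank at least
two on a curve has a nowhere vanishing section. By induction, $\E$ has a
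full flag whose quotients have positive degree. This reduces the structure
group to a Borel subgroup. The weights of $\rho$ are nonzero and have
nonnegative coordinates, so $\rho(\V)$ is a successive extension of line
bundles of negative degree.
\end{proof}

Let $\bar S(\V)=\bigoplus\bar S^a(\V)$ be the quotient of $\Sym\,\V$ by the
ideal generated by $p$th powers of linear forms, and set
$$\bar S^{a,b}(\V)=\bar S^a(\V)\otimes\bar S^b(\Fr^*\V).$$

\begin{lemma}\label{lemma:filt}
(A) The sheaf $\nu_*\OO_Y$ has a functorial increasing filtration, indexed
by the natural numbers, whose graded pieces are the $\bar S^{a,b}(\V)$
with $a,b\geq 0$.

(B) If $\E$ is ample and $a+b>0$, then $H^0(\bar S^{a,b}(\V))=0$, and
$H^1(\bar S^{a,b}(\V))$ injects into
$H^1(\V^{\otimes a}\otimes\Fr^*\V^{\otimes b})$. In particular,
$H^0(Y,\OO)=k$, and $Y$ is connected.
\end{lemma}

\begin{proof}
First filter by degree in the $x_i$. The associated graded algebra is
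$\Sym\,\V$ modulo $q$th powers. Next filter each homogeneous part by the
powers of the ideal generated by $p$th powers. Writing exponents in base
$p$, we see that the part of degree $j$ has graded pieces
$\bar S^{a,b}(\V)$ with $a+pb=j$. This proves (A).

The symmetrization map $\Sym^a\V\to\V^{\otimes a}$ sends the monomial
$x^\alpha$ to $\alpha!$ times the sum of its distinct rearrangements. So
it identifies $\bar S^a(\V)$ with a subbundle of $\V^{\otimes a}$. Thus
$\bar S^{a,b}(\V)$ is a subbundle of
$\V^{\otimes a}\otimes\Fr^*\V^{\otimes b}$. Applying lemma
\ref{lemma:nosections} to this subbundle and to the quotient gives (B).
\end{proof}

To treat coefficients prime to $p$, we pass to the dual equation. Let $U$
be the closed subscheme of the total space of $\V$ defined by
$\lambda=\tau^\vee(F^*\lambda)$, or locally by
$$\lambda_j=\sum_i\lambda_i^q\tau_{ij}.$$
The projection $u:U\to A$ is \'etale by the Jacobian criterion, although
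it need not be finite. For $a\in A(k)$, let $U_a$ be its fibre, and let
$G_a=\{x\in\E_a\,|\,F^*x=\tau x\}$. Both are vector spaces over $\F_q$.

\begin{lemma}\label{lemma:dual}
Evaluation gives a perfect pairing $U_a\times G_a\to\F_q$.
\end{lemma}

\begin{proof}
The map $\Phi(\lambda)=\tau^\vee(F^*\lambda)$ is a $q$-linear endomorphism
of $\V_a$. Hence $\V_a$ is the direct sum of $U_a\otimes_{\F_q}k$ and a
subspace on which $\Phi$ is nilpotent. A vector $x$ lies in $G_a$ if and
only if $(\Phi\lambda)(x)=\lambda(x)^q$ for all $\lambda$. This says
exactly that $x$ vanishes on the second summand and takes $U_a$ into
$\F_q$.
\end{proof}

\begin{prop}\label{prop:ell}
If $\E$ is ample and $\ell\ne p$, then
$\nu^*:H^1(A,\F_\ell)\to H^1(Y,\F_\ell)$ is an isomorphism.
\end{prop}

\begin{proof}
We may replace $\F_\ell$ by a finite extension $\Lambda$ for which there
is a nontrivial character $\psi:\F_q\to\Lambda^*$. Consider the function
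$w=\sum\lambda_i^qs_i$ on $U$. Let $\LL$ be the rank one local system on
$U$ obtained from the torsor $y^q-y=w$ by means of $\psi$. On
$Y\times_AU$, this torsor has the section $y=\sum\lambda_ix_i$. We thus
get a map $\LL\to u^*\nu_*\Lambda$ and, by adjunction, a map
$$u_!\LL\to\nu_*\Lambda .$$
The stalk of the target at $a\in A(k)$ is the space of functions on the
set $\nu^{-1}(a)$, which is a coset of $G_a$. The stalk of the source is a
sum of lines indexed by $\lambda\in U_a$. These map onto the lines spanned
by translates of the characters $\psi\circ\lambda$ of $G_a$. By lemma
\ref{lemma:dual}, each character occurs exactly once. So the map is an
isomorphism.

The zero section is open and closed in $U$. If $U'$ is its complement,
then
$$H^1(Y,\Lambda)=H^1(A,\Lambda)\oplus H^1_c(U',\LL).$$
Since $\E$ is ample, the total space of $\V$ has a proper map to an affine
cone which contracts only the zero section. The subscheme $U'$ is closed
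and misses the zero section, so it is finite over the cone. Thus $U'$ is
affine, and it is smooth of pure dimension two. Artin's vanishing theorem
\cite[XIV]{sga4} gives $H^3(U',\LL^\vee)=0$, and so $H^1_c(U',\LL)=0$ by
Poincar\'e duality.
\end{proof}

\section{Fundamental groups of surfaces}

We return to the Picard bundles of the first section. The following
proposition is proved in the appendix.

\begin{prop}\label{prop:smooth}
There exist a nonzero section $h\in H^0(Z,N^{1-q})$, an integer $n$ prime
to $p$, and a section $s$ of $F^*n^*\E_0$, such that
$$Y=Y(n^*\E_0,\,n^*\tau_h,\,s)$$
is smooth.
\end{prop}

Fix these data. Then $Y$ is a smooth projective surface, and it is
connected by lemmas \ref{lemma:ample} and \ref{lemma:filt}. We write
$\tau$ for $\tau_h$ and for all of its pullbacks.

\begin{lemma}\label{lemma:tower}
There are divisors $0=\Delta_0\le\Delta_1\le\cdots$, positive integers
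$n=m_0\,|\,m_1\,|\cdots$, and sections $s_i$ of $F^*m_i^*\E_{\Delta_i}$
with $s_0=s$, such that

(a) every effective divisor on $Z$ is contained in some $\Delta_i$, and
every positive integer divides some $m_i$,

(b) $m_i^*\U_{\Delta_i}$ is trivial, and

(c) $s_{i+1}$ maps to $(m_{i+1}/m_i)^*s_i$.
\end{lemma}

\begin{proof}
Choose the $\Delta_i$ to satisfy (a). Given $m_i$ and $s_i$, lemma
\ref{lemma:kernel} provides a multiple $m$ of $(i+1)m_i$ such that
$m^*\U_{\Delta_{i+1}}$ and the kernel of
$m^*\E_{\Delta_{i+1}}\to m^*\E_{\Delta_i}$ are trivial. The obstruction to
lifting $(m/m_i)^*s_i$ then lies in a sum of copies of $H^1(A,\OO)$. As
$p^*$ is zero on this group, we can take $m_{i+1}=pm$.
\end{proof}

Put $Y_i=Y(m_i^*\E_{\Delta_i},\tau,s_i)$. We obtain a tower
$$\cdots\to Y_2\to Y_1\to Y_0=Y,$$
in which $Y_{i+1}\to Y_i$ lies over multiplication by $m_{i+1}/m_i$. By
lemmas \ref{lemma:ample} and \ref{lemma:filt}, each $Y_i$ is connected,
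and remains so after base change by any multiplication $m:A\to A$. Let
$X_i$ be the base change of $Y$ by $m_i/n$. Then $Y_i\to Y$ factors
through $X_i$.

\begin{lemma}\label{lemma:torsor}
The map $Y_i\to X_i$ is a torsor under a finite commutative group scheme
$G_i$ over $k$ which is killed by $p$. The order of $G_i(k)$ tends to
infinity with $i$.
\end{lemma}

\begin{proof}
In a global frame of the trivial bundle $m_i^*\U_{\Delta_i}$, the matrix
of $\tau$ is constant, because $A$ is complete. So the kernel of
$x\mapsto F^*x-\tau x$ on this bundle is $A\times G_i$, where $G_i$ is a
finite subgroup scheme of a vector group. Locally on $A$, choose a
splitting of $m_i^*\E_{\Delta_i}\to m_i^*\E_0$. Then $Y_i$ is given over
$X_i$ by an equation $F^*x-\tau x=f$, with $x$ in this vector group and
$f$ a vector of functions on $X_i$. This proves the first assertion.

Let $\Delta$ be reduced and disjoint from the zeros of $h$, and take $i$
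so large that $\Delta_i\ge\Delta$. The quotient $m_i^*\U_\Delta$ of
$m_i^*\U_{\Delta_i}$ is a globally generated sum of numerically trivial
line bundles, so it is also trivial. By lemma \ref{lemma:kernel}(B), the
equation $F^*x=\tau x$ has $q^{\deg\Delta}$ solutions in a fibre of
$m_i^*\U_\Delta$. They all lift to $G_i(k)$, because equations of the form
(\ref{eq:AS}) in the kernel of the quotient map are solvable over $k$.
Since $h\neq0$, the degree of $\Delta$ can be arbitrarily large.
\end{proof}

\begin{lemma}\label{lemma:limit}
For every prime $\ell$, including $\ell=p$, we have
$\varinjlim_i H^1(Y_i,\F_\ell)=0$.
\end{lemma}

\begin{proof}
For $\ell\ne p$ this follows from proposition \ref{prop:ell}, since
$\ell^*$ is zero on $H^1(A,\F_\ell)$.

As $H^0(Y_i,\OO)=k$, the Artin--Schreier sequence embeds $H^1(Y_i,\F_p)$
in $H^1(Y_i,\OO)$. By lemma \ref{lemma:filt}(A) and the exactness of
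direct limits, it therefore suffices to show that
$$\varinjlim_i H^1\big(A,\bar S^{a,b}(m_i^*\E_{\Delta_i}^\vee)\big)=0$$
for each pair $(a,b)$. If $a+b=0$, this holds because $p^*$ is zero on
$H^1(A,\OO)$. If $a+b=1$, it follows from lemma \ref{lemma:mukai}(B), as
the transition maps can be computed by first enlarging the divisor and
then pulling back. If $a+b\ge2$, each term of the limit vanishes by lemmas
\ref{lemma:filt}(B) and \ref{lemma:mukai}(A).
\end{proof}

For a profinite group $\pi$, let $D\pi$ be the closure of the commutator
subgroup, and let $D^j\pi$ be the terms of the resulting derived series.

\begin{thm}\label{thm:main}
For every prime $p$, there is a smooth connected projective surface $Y$
over $\bar\F_p$ whose \'etale fundamental group $\pi$ has the following
properties.

(a) $D^j\pi=D^2\pi$ for all $j\ge2$. Thus $\pi/D^2\pi$ is the maximal
prosolvable quotient of $\pi$.

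(b) $\pi/D^2\pi\cong M\rtimes\prod_{\ell\ne p}\Z_\ell^4$, where $M$ is an
infinite product of copies of $\Z/p$.

(c) No open subgroup of $\pi/D^2\pi$ is nilpotent, or even pronilpotent.
\end{thm}

\begin{proof}
Let $Y$ be as in proposition \ref{prop:smooth}, and choose compatible base
points in the tower. A torsor under a finite group scheme $G$ over $k$ is
the composite of a universal homeomorphism and an \'etale $G(k)$-torsor.
Universal homeomorphisms do not change the fundamental group
\cite[IX 4.10]{sga1}. We apply this to $X_i\to Y$ and to $Y_i\to X_i$.

Since the $X_i$ are connected, $\pi\to T$ is surjective. Call its kernel
$K$. The group $\pi_1(X_i)$ is the preimage of $(m_i/n)T$ in $\pi$, so the
intersection of these groups is $K$. Since $Y_i$ is connected,
$\pi_1(Y_i)$ is a normal subgroup of $\pi_1(X_i)$ with quotient $G_i(k)$.
Moreover $\pi_1(Y_i)$ maps onto $(m_i/n)T$, because $Y_i$ remains
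connected under base change by multiplications. Therefore
$$K/(K\cap\pi_1(Y_i))\cong G_i(k).$$
Let $R=\bigcap_i\pi_1(Y_i)$. This is a normal subgroup of $K$, and
$$M:=K/R=\varprojlim G_i(k).$$
By lemma \ref{lemma:torsor}, $M$ is an infinite abelian profinite group of
exponent $p$. It is thus an infinite product of copies of $\Z/p$.

For every prime $\ell$, lemma \ref{lemma:limit} gives
$${\rm Hom}_{cont}(R,\F_\ell)=\varinjlim H^1(Y_i,\F_\ell)=0 .$$
Hence $R=DR$. As $K/R$ is abelian, it follows that $R=DK$, and in
particular $R$ is normal in $\pi$. For $j\ge2$ we have
$$R=D^jR\subseteq D^j\pi\subseteq D^2\pi\subseteq DK=R .$$
This proves (a), and shows that $\pi/D^2\pi$ is an extension of $T$ by
$M$. The orders of $T$ and $M$ are coprime, so the extension splits by the
Schur--Zassenhaus theorem. This proves (b).

Finally, $\pi$ is topologically finitely generated \cite[X 2.9]{sga1}, and
hence so is any open subgroup $\Gamma$ of $\pi/D^2\pi$. If $\Gamma$ were
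pronilpotent, its Sylow $p$-subgroup $\Gamma\cap M$ would be a direct
factor, and therefore finitely generated. This is impossible for an
infinite abelian group of exponent $p$.
\end{proof}

\begin{cor}
Let $Y'\to Y$ be a connected finite \'etale cover whose Galois closure has
solvable Galois group. Then $b_1(Y')=4$, and every map from $Y'$ to a
smooth projective curve of genus at least two is constant. Nevertheless,
$\dim H^1(Y',\F_p)$ is unbounded as $Y'$ runs over the abelian covers of
degree prime to $p$.
\end{cor}

\begin{proof}
The group $\pi_1(Y')$ contains the perfect group $R$. So for $\ell\ne p$,
its maximal pro-$\ell$ quotient is that of an open subgroup of
$M\rtimes T$, namely $\Z_\ell^4$. A nonconstant map to a curve of genus at
least two would give a nonabelian pro-$\ell$ quotient. For the last
statement, note that $X_i$ is universally homeomorphic to an abelian
\'etale cover of $Y$ of degree prime to $p$, and that $\pi_1(X_i)$ maps
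onto $G_i(k)$.
\end{proof}

\appendix\section{Appendix: Construction of smooth covers}

Here we prove proposition \ref{prop:smooth}. Write $\E=\E_0$, and let
$r=d+\gamma-1$ be its rank. For $a\in A(k)$, a linear form $\xi$ on the
fibre $(F^*\E)_a$ is a section of $K_Z\otimes(\PP'_a\otimes N)^{-1}$. If
$\xi\ne0$, its divisor $B$ has degree $e=d+2\gamma-2$. Let $B_0$ be the
largest divisor with $\phi^*B_0\le B$, and put $\mu(\xi)=\deg B_0$.

\begin{lemma}\label{lemma:rank}
The linear map $H^0(Z,N^{1-q})\to\E_a^\vee$ given by
$h\mapsto\xi\circ\tau_h$ has rank at least $r-\mu(\xi)$.
\end{lemma}

\begin{proof}
Put $L=\PP_a\otimes N$, which has degree $-d$. By Serre duality, a vector
$x\in\E_a=H^1(Z,L)$ annihilates the image if and only if $\phi^*x$
vanishes in $H^1(Z,(\phi^*L)(B))$. Represent such an $x$ by a cocycle
$x_{ij}$, and write $\phi^*x_{ij}=f_i-f_j$, where the $f_i$ are local
sections of $(\phi^*L)(B)$.

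Let $\nabla$ be the canonical connection on a Frobenius pullback. The
$\nabla f_i$ patch to a section of $K_Z\otimes(\phi^*L)(2B)$. This bundle
has degree $6\gamma-6-(q-2)d<0$. So the $f_i$ are horizontal, and they
descend through the relative Frobenius $Z\to Z^{(p)}$. The descended
sections have poles bounded by a divisor of degree at most $e/p$. Their
derivatives in turn patch to a section of a line bundle of degree at most
$$2\gamma-2-pd+2e/p\le4\gamma-4-d<0,$$
so they descend once more. Thus the $f_i$ are pullbacks under $\phi$ of
local sections of $L(B_0)$. Consequently $x$ lies in the kernel of
$H^1(L)\to H^1(L(B_0))$, which has dimension at most $\mu(\xi)$.
\end{proof}

\begin{lemma}\label{lemma:degen}
For general $h$, the set of pairs $(a,[\xi])$ with $\xi\circ\tau_h=0$ has
dimension at most one.
\end{lemma}

\begin{proof}
A line bundle of degree $e-q\mu$ has at most $\max(r-q\mu,\gamma)$
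independent sections. So for fixed $a$, the $[\xi]$ with $\mu(\xi)=\mu$
form a set of dimension at most $\mu+\max(r-q\mu,\gamma)-1$. This is at
most $r-1-\mu$, because $2\mu\le e/2\le d-1$. Letting $a$ vary, we get
dimension at most $r+1-\mu$. By lemma \ref{lemma:rank}, each such pair
imposes at least $r-\mu$ conditions on $h$. Therefore the triples
$(a,[\xi],h)$ with $\xi\circ\tau_h=0$ form a set of dimension at most
$1+\dim H^0(N^{1-q})$.
\end{proof}

\begin{lemma}\label{lemma:jets}
There is an integer $n$ prime to $p$ with the following property. For
every $a\in A(k)$ and every nonzero linear form $\xi$ on $(F^*n^*\E)_a$,
the map
$$H^0(A,F^*n^*\E)\to(F^*n^*\E)_a\oplus T_a^*A,\qquad
s\mapsto\big(s(a),\,\xi(\nabla s)\big)$$
is surjective.
\end{lemma}

\begin{proof}
The connection on $F^*\E$ is induced by the canonical connection along $A$
on $\PP'=(\phi\times1)^*\PP$. Let $z\in Z(k)$, and put
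$P_z=\PP|_{A\times z}$. The divisor $qz$ is a fibre of $\phi:Z\to Z$. So
the other description $\PP'=(1\times\phi)^*\PP$ identifies
$\PP'|_{A\times qz}$ with the pullback of $\PP'|_{A\times z}=\phi^*P_z$.
Take a local horizontal generator of $\phi^*P_z$, and extend it by this
identification to a generator $\epsilon_z$ of $\PP'|_{A\times qz}$. Then
$$\nabla\epsilon_z=\eta_z\epsilon_z,\qquad
\eta_z\in H^0(A,\Omega^1)\otimes\OO_{qz}.$$
The form $\eta_z$ is independent of the horizontal generator, and it
vanishes at the closed point $z$ of $qz$.

If $nz=0$, then $n^*P_z$ is trivial, so $\epsilon_z$ can be chosen
globally after pullback by $n$. For a principal part
$t\in H^0(N(qz)|_{qz})$, the coboundary of $t\epsilon_z$ is then a global
section $s$ of $F^*n^*\E$. As multiplication by $n$ is \'etale, we may
compute the value and derivative of $s$ before pulling back. Given linear
forms $\xi,\xi'$ on $(F^*\E)_a$ and $v\in T_aA$, we have, up to sign,
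$$\xi'(s)+\xi(\nabla_vs)={\rm Res}_z\big((\xi'+\eta_z(v)\xi)\,
t\epsilon_z\big).$$
This vanishes for all $t$ exactly when
\begin{equation}\label{eq:jet}
\xi'+\eta_z(v)\xi=0\quad\mbox{on } qz .
\end{equation}
We claim that if $\xi\ne0$ and (\ref{eq:jet}) holds for all $z$, then
$\xi'=0$ and $v=0$. Granting this, note that (\ref{eq:jet}) is a closed
condition on $(a,\xi,\xi',v)$. By noetherianity, finitely many points $z$
already force the conclusion. The lemma follows on taking for $n$ the
product of their orders.

To prove the claim, first evaluate (\ref{eq:jet}) at the closed point.
This gives $\xi'(z)=0$ for all $z$, so $\xi'=0$. Hence $\eta_z(v)=0$ for
almost all $z$. Choose local generators $g_i$ of $\PP$ along $a\times Z$,
and let $v_{ij}$ be the logarithmic derivative of $g_i/g_j$ in the
direction $v$. This cocycle represents the image of $v$ under
$$T_aA=H^1(\hat A,\OO)\to H^1(Z,\OO).$$
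Put $g_i'=(1\times\phi)^*g_i$, and write $\nabla_vg_i'=f_ig_i'$. Then
$f_i-f_j=\phi^*v_{ij}$. On $A\times qz$, the generators $g_i'$ and
$\epsilon_z$ differ by a function pulled back from $A$. So $f_i$ differs
from $\eta_z(v)$ by a constant on $qz$. It follows that $f_i$ is constant
on almost all fibres of $\phi$. Its image in the vector bundle
$\phi_*\OO_Z/\OO_Z$ is therefore zero, that is, $f_i$ is a pullback under
$\phi$. Thus $v_{ij}$ is a coboundary, and $v=0$ by lemma
\ref{lemma:curve}(a).
\end{proof}

We can now prove proposition \ref{prop:smooth}.

\begin{proof}
Choose $h\neq 0$ as in lemma \ref{lemma:degen}, and $n$ as in lemma
\ref{lemma:jets}. Let $\tau=n^*\tau_h$. The differentials of the equations
(\ref{eq:AS}) are dependent at a solution $x$ over $a$ if and only if, for
some $\xi\ne0$,
$$\xi\circ\tau=0,\qquad
\xi(\nabla s)=-\sum_{i,j}\xi_ix_j\,d\tau_{ij}.$$
The triples $(a,[\xi],x)$, with $\xi\circ\tau=0$ and $x$ any vector of the
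fibre over $a$, form a set of dimension at most $r+1$. For each triple,
the second condition together with $s(a)=F^*x-\tau x$ confines $s$ to an
affine subspace of codimension $r+2$, by lemma \ref{lemma:jets}. So a
general $s$ satisfies these conditions for no triple, and the
corresponding $Y$ is smooth.
\end{proof}

\end{document}
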